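\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Zd}{\mathbb{Z}^{d}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal multiplier theorems on Besov spaces]{Optimal Fourier multiplier theorems on Besov spaces under type and cotype, for all integrability exponents}
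\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15; Secondary: 42B35, 46B20, 46E40}
\keywords{Operator-valued Fourier multipliers, Besov spaces, type and cotype, critical regularity}

\begin{document}

\begin{abstract}
Let $X$ have type $p_0$ and let $Y$ have cotype $q_0$. Rozendaal and Veraar showed that symbols which are $\gamma$-bounded on dyadic annuli act between $X$- and $Y$-valued Besov spaces with integrability exponents $p\le p_0$ and $q\ge q_0$. We extend their theorem to all $1\le p\le q\le\infty$ and find the exact Besov regularity required of the symbol, including the third index. In the original range, with $p<q$, our condition is strictly weaker than $\gamma$-boundedness. The indices are optimal for every pair of infinite-dimensional spaces with best type $p_0>1$ and best cotype $q_0<\infty$. For scalar symbols we show that type can be traded against cotype without any smoothness, and that this can fail at an endpoint.
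\end{abstract}
\maketitle

\section{Introduction}

This article is about the Fourier multiplier operators $T_mf=\F^{-1}(m\wh f\,)$, with $m$ taking values in $\La(X,Y)$, between Besov spaces with integrability exponents $p\le q$. Throughout,
\begin{equation}\label{eq:param}
\tfrac1r=\tfrac1p-\tfrac1q,\qquad s,\sigma\in\R,\qquad u,v,w\in[1,\infty],\qquad \tfrac1w\le\tfrac1u+\tfrac1v .
\end{equation}
Our starting point is \cite[Theorem 1.1]{RV1}, due to Rozendaal and Veraar. It states that
\begin{equation}\label{eq:RV}
\|T_m\|_{B^s_{p,v}(\Rd;X)\to B^{s+\sigma-d/r}_{q,w}(\Rd;Y)}\le C\big\|\big(2^{k\sigma}\gamma(\{m(\xi)\mid\xi\in I_k\})\big)_k\big\|_{\ell^u}
\end{equation}
if $X$ has type $p$ and $Y$ has cotype $q$. Here the $I_k$ are the dyadic annuli and $\gamma(\cdot)$ is the $\gamma$-bound. A companion result for Lebesgue spaces is in \cite{RV2}.

For other exponents the known theorems ask for smoothness of the symbol. The case $p=q$ was treated by Amann \cite{Am}, and by Girardi and Weis \cite{GW}, who need $d/\varrho$ derivatives under Fourier type $\varrho$. In \cite[Section 5]{RV1} the estimate \eqref{eq:RV} is extrapolated, with $r$ fixed, using norm bounds on $\lfloor d(\frac1\varrho-\frac1r)\rfloor+1$ derivatives. For scalar symbols on UMD-valued $L^p$-spaces, orders of smoothness that depend on type and cotype, or on $p$ and lattice convexity and concavity, appear in \cite{Hy} and \cite{DKK}. Besov conditions of critical order for scalar $L^p$-multipliers were studied by Seeger \cite{Se}.

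We determine what is needed for each pair $(p,q)$. Regularity is measured by
\begin{equation}\label{eq:Gamma}
\|m\|_{\Gamma^\alpha_\kappa}:=\big\|\big(2^{j\alpha}\gamma(\ph_j*m)\big)_{j\in\N_0}\big\|_{\ell^\kappa},
\end{equation}
where $(\ph_j)$ is a Littlewood--Paley sequence and $\gamma(n)$ is the $\gamma$-bound of the range of $n$. For scalar symbols this is the norm of $B^\alpha_{\infty,\kappa}(\Rd)$. Put $[m]_{\alpha,\kappa}:=\|m\|_{\Gamma^\alpha_\kappa}$ if $\alpha>0$. At order zero we allow consecutive scales to be merged:
\[
[m]_{0,\kappa}:=\inf_{\J}\big\|\big(\gamma(\ph_J*m)\big)_{J\in\J}\big\|_{\ell^\kappa},\qquad \ph_J:=\sum_{j\in J}\ph_j,
\]
where $\J$ runs through the partitions of $\N_0$ into finite or infinite intervals. The coarsest and the finest partition give
\begin{equation}\label{eq:min}
[m]_{0,\kappa}\le\min\{\gamma(m),\|m\|_{\Gamma^0_\kappa}\}.
\end{equation}

Given $1\le p_0\le2\le q_0\le\infty$ and $1\le p\le q\le\infty$, let
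\begin{equation}\label{eq:alpha}
a:=\big(\tfrac1{p_0}-\tfrac1p\big)_+,\qquad b:=\big(\tfrac1q-\tfrac1{q_0}\big)_+,\qquad \alpha:=d(a+b).
\end{equation}
Let $\kappa:=1$ if $p_0\le p=q\le q_0$. In all other cases $\kappa$ is given by the table
\begin{equation}\label{eq:kappa}
\begin{array}{c|cc}
\kappa& q\ge q_0& q<q_0\\ \hline
p\le p_0&\min\{p',q\}&q\\
p>p_0&p'&\infty
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ have type $p_0\in[1,2]$, let $Y$ have cotype $q_0\in[2,\infty]$, let $1\le p\le q\le\infty$, and assume \eqref{eq:param}. For $m\in\Sw'(\Rd;\La(X,Y))$ put $m_k:=(\wh{\ph_k}m)(2^{k+2}\cdot)$. Then $T_m$ has an extension with
\begin{equation}\label{eq:main}
\|T_m\|_{B^s_{p,v}(\Rd;X)\to B^{s+\sigma-d/r}_{q,w}(\Rd;Y)}\le C\big\|\big(2^{k\sigma}[m_k]_{\alpha,\kappa}\big)_{k\in\N_0}\big\|_{\ell^u}
\end{equation}
whenever the right-hand side is finite. The constant $C$ does not depend on $m$.
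\end{theorem}

If $p\le p_0$ and $q\ge q_0$, then $\alpha=0$, and \eqref{eq:main} contains \eqref{eq:RV} by \eqref{eq:min}. It is strictly stronger there unless $p=q=2$. Indeed, one then has $\kappa\ge2$, and $B^0_{\infty,\kappa}$ contains compactly supported functions that are unbounded. Outside that range the order $\alpha$ grows continuously from zero. For $p_0<p<q<q_0$ a H\"older--Zygmund condition of exactly the critical order suffices.

Neither index can be improved, even for a single given pair of spaces.

\begin{theorem}\label{thm:sharp}
Let $X$ and $Y$ be infinite-dimensional. Suppose that $X$ has type $p_0>1$ and no larger type, and that $Y$ has cotype $q_0<\infty$ and no smaller cotype. Fix $1\le p\le q\le\infty$, parameters as in \eqref{eq:param}, $\beta\in\R$ and $t\in[1,\infty]$. Then \eqref{eq:main} holds with $\|m_k\|_{\Gamma^\beta_t}$ in place of $[m_k]_{\alpha,\kappa}$ if and only if
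\[
\beta>\alpha,\qquad\text{or}\qquad \beta=\alpha\ \text{ and }\ t\le\kappa .
\]
\end{theorem}

The case $q_0=\infty$, in which a logarithmic correction appears, is covered in Remark \ref{rem:infty}. Theorem \ref{thm:sharp} shows that for operator-valued symbols on such spaces one cannot leave the range $p\le p_0$, $q\ge q_0$ without smoothness. For scalar symbols one can.

\begin{theorem}\label{thm:scalar}
Let $X=Y$ have type $p_0$ and cotype $q_0$. Let $1\le p_1\le2\le q_1\le\infty$ satisfy
\[
\tfrac1{p_1}-\tfrac1{q_1}\ge\theta:=\min\big\{\tfrac1{p_0}-\tfrac1{q_0},\tfrac12\big\},
\]
with strict inequality if $p_1=2$ or $q_1=2$. Then, for scalar symbols, Theorem \ref{thm:main} holds with $\alpha$ and $\kappa$ computed from $(p_1,q_1)$ instead of $(p_0,q_0)$. In particular \eqref{eq:RV} holds for scalar symbols with $(p,q)=(p_1,q_1)$.
\end{theorem}

Here $X$ need not have type $p_1$ or cotype $q_1$. Proposition \ref{prop:PX} shows that the strictness requirement cannot be dropped, and that for $p_0=2<q_0<\infty$ our range for \eqref{eq:RV} is the largest possible. We make no optimality claim about Theorem \ref{thm:scalar} for other $(p_0,q_0)$.

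As in \cite{RV1}, which builds on \cite{KNVW}, type and cotype enter through the $\gamma$-multiplier theorem of Kalton and Weis \cite{KW}. We apply it to each dyadic piece of the kernel. A standard localization then handles every order larger than $\alpha$, so the difficulty is to add up the pieces at the critical order. For $p<q$ we use a mass-splitting argument inspired by the Christ--Kiselev lemma \cite{CK}. For $p=q$ we combine a martingale inequality with a decomposition of the dyadic tree into heavy paths, a device from \cite{ST}.

Section \ref{sec:prelim} collects background material. Section \ref{sec:matrix} contains the summation of scales, for matrices over arbitrary Banach spaces. Theorems \ref{thm:main} and \ref{thm:scalar} are proved in Section \ref{sec:mult}, and Section \ref{sec:sharp} deals with sharpness.

\subsection{Notation and terminology}
Banach spaces are complex and nonzero. We write $\N_0=\{0,1,\dots\}$ and $t_+=\max\{t,0\}$, and $p'$ is the conjugate exponent of $p$. The Fourier transform is $\F f(\xi)=\wh f(\xi)=\int\ue^{-2\pi\ui\xi\cdot x}f(x)\,\ud x$, and the spectrum of $f$ is the support of $\wh f$. The $\gamma_k$ are independent standard complex Gaussians on a probability space $\Omega$. Constants hidden in $\lesssim$ and $\eqsim$ may depend on $d$, the exponents, the spaces and fixed auxiliary functions.

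\section{Preliminaries on function spaces and symbols}\label{sec:prelim}

\subsection{Besov spaces}
Fix $\ph_0\in\Sw(\Rd)$ such that $\wh{\ph_0}$ is radial and nonincreasing, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. For $k\ge1$ put $\wh{\ph_k}:=\wh{\ph_0}(2^{-k}\cdot)-\wh{\ph_0}(2^{1-k}\cdot)$. Then $0\le\wh{\ph_k}\le\ind_{I_k}$, where $I_0=\{|\xi|\le2\}$ and $I_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Set $\ph_{-1}:=0$ and $I_{-1}:=\emptyset$. The space $B^s_{p,v}(\Rd;X)$ is defined by the norm
\[
\big\|(2^{ks}\|\ph_k*f\|_{L^p(\Rd;X)})_{k\in\N_0}\big\|_{\ell^v}.
\]
We use the following standard fact. If $g_k\in L^q(\Rd;Y)$ has spectrum in $I_{k-1}\cup I_k\cup I_{k+1}$, then
\begin{equation}\label{eq:synth}
\Big\|\sum_kg_k\Big\|_{B^s_{q,w}(\Rd;Y)}\lesssim\big\|(2^{ks}\|g_k\|_q)_k\big\|_{\ell^w},
\end{equation}
and the series converges in $\Sw'(\Rd;Y)$ if the right-hand side is finite.

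\subsection{Gaussian sums and $\gamma$-bounded symbols}
For a finite family $x=(x_k)$ in a Banach space write $\|x\|_\gamma:=\|\sum_k\gamma_kx_k\|_{L^2(\Omega)}$. The space has \emph{type} $p$ if $\|x\|_\gamma\lesssim\|x\|_{\ell^p}$, and \emph{cotype} $q$ if $\|x\|_{\ell^q}\lesssim\|x\|_\gamma$. The \emph{$\gamma$-bound} of $\mathcal T\subseteq\La(X,Y)$ is the least $C$ such that $\|(T_kx_k)\|_\gamma\le C\|(x_k)\|_\gamma$ for all finite choices of $T_k\in\mathcal T$ and $x_k\in X$. If $X$ has cotype $2$ and $Y$ has type $2$, it is comparable to the uniform bound.

A \emph{symbol} is an $m\in\Sw'(\Rd;\La(X,Y))$, and $T_m$ is defined at first on $\Sw(\Rd)\otimes X$. Suppose that $m$ is represented by a function with $\gamma$-bounded range, such that $m(\cdot)x$ is strongly measurable for all $x$. Then $\gamma(m)$ is the infimum of the $\gamma$-bounds of the ranges of such representatives. Otherwise $\gamma(m):=\infty$. This quantity is subadditive. Since $\gamma$-bounds pass to strongly closed absolutely convex hulls, for scalar $\eta$ one has
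\begin{equation}\label{eq:convex}
\gamma(\eta m)\le\|\eta\|_\infty\gamma(m),\qquad\gamma(\eta*m)\le\|\eta\|_1\gamma(m).
\end{equation}

We need the following case of the $\gamma$-multiplier theorem \cite{KW}, which is also stated in \cite[Section 2.2]{RV1}.

\begin{lemma}[Kalton--Weis]\label{lem:KW}
Let $n$ be a symbol with $\gamma(n)<\infty$, let $(g_l)$ and $(h_k)$ be finite orthonormal systems in $L^2(\Rd)$, and let $x_l\in X$. Then the vectors $y_k:=\sum_l\int h_k(\xi)g_l(\xi)n(\xi)x_l\,\ud\xi$ satisfy $\|(y_k)\|_\gamma\le\gamma(n)\|(x_l)\|_\gamma$.
\end{lemma}

\begin{remark}
There are two simple ways to check that \eqref{eq:Gamma} is finite. If $0<\alpha<1$, then $\int\ph_j=0$ for $j\ge1$ gives
\[
\|m\|_{\Gamma^\alpha_\infty}\lesssim\gamma(m)+\gamma\big(\{|\xi-\xi'|^{-\alpha}(m(\xi)-m(\xi'))\mid\xi\ne\xi'\}\big).
\]
Next let $X$ have cotype $q_X$, let $Y$ have type $p_Y$, and put $\frac1\rho=\frac1{p_Y}-\frac1{q_X}$. Hyt\"onen and Veraar \cite{HV} proved that $\gamma(n)\lesssim\|n\|_{B^{d/\rho}_{\rho,1}(\Rd;\La(X,Y))}$. With $n=\ph_j*m$ this yields $\|m\|_{\Gamma^\alpha_\kappa}\lesssim\|m\|_{B^{\alpha+d/\rho}_{\rho,\kappa}(\Rd;\La(X,Y))}$.
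\end{remark}

\section{Summation of scales in an abstract setting}\label{sec:matrix}

In this section $X$ and $Y$ are arbitrary. On $\Zd$ we let $|\cdot|$ be the maximum norm and put $B(z,R):=\{k\in\Zd\mid|k-z|\le R\}$. The cardinality of a set $E$ is $|E|$. For $j\in\N_0$, let $\D_j$ be the partition of $\Zd$ into the cubes $2^jn+\{0,\dots,2^j-1\}^d$, $n\in\Zd$.

A \emph{matrix} is a family $A=(A(k,l))_{k,l\in\Zd}$ in $\La(X,Y)$. It acts on finitely supported $f:\Zd\to X$, and $\|A\|_{p\to q}$ is the least $C$ with $\|Af\|_{\ell^q(Y)}\le C\|f\|_{\ell^p(X)}$ for all such $f$. Equivalently, $|\langle Af,g\rangle|\le C\|f\|_p\|g\|_{q'}$ for all such $f$ and all finitely supported $g:\Zd\to Y^*$. Hence the adjoint matrix satisfies $\|A^*\|_{q'\to p'}=\|A\|_{p\to q}$.

\subsection{A separation lemma}
For $p<q$ it is enough to control the interaction of a cube with the points well outside it.

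\begin{lemma}\label{lem:sep}
Let $1\le p<q\le\infty$. There are $\eps\in(0,1)$ and $C\ge0$, depending only on $d,p,q$, with the following property. Let $A$ be a matrix such that $\|A(k,k)\|\le M$ for all $k$, and such that
\[
\|\ind_EA\ind_B\|_{p\to q}\le M\quad\text{and}\quad\|\ind_BA\ind_E\|_{p\to q}\le M
\]
whenever $B=B(z,R)$ and $E=\Zd\setminus B(z,(1+\eps)R)$ with $z\in\Zd$ and $R\in[0,\infty)$. Then $\|A\|_{p\to q}\le CM$.
\end{lemma}

\begin{proof}
Both $p$ and $q'$ are finite, and $\lambda:=\frac1p+\frac1{q'}>1$. Put $\delta:=5^{-d}/2$ and choose an integer $n$ so large that
\[
\rho:=(1-\delta)^{\lambda-1}+(\lambda p/n)^{1/p}+(\lambda q'/n)^{1/q'}<1.
\]
Let $\eps:=1/(2n)$. Fix a finite set $S\subseteq\Zd$ and put $N:=\|\ind_SA\ind_S\|_{p\to q}<\infty$. We show that $N\le\rho N+3M$, which proves the lemma.

Let $f$ and $g$ be supported in $S$, with $\|f\|_p=\|g\|_{q'}=1$, and write $f_G=\ind_Gf$ and $g_G=\ind_Gg$. Then
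\[
\omega(G):=\tfrac1{\lambda p}\|f_G\|_p^p+\tfrac1{\lambda q'}\|g_G\|_{q'}^{q'}
\]
is a probability measure on $\Zd$. The weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:amgm}
|\langle Af_G,g_G\rangle|\le N\|f_G\|_p\|g_G\|_{q'}\le N\omega(G)^\lambda .
\end{equation}
Let $R\in\N_0$ be minimal such that $\omega(B(z,R))\ge\delta$ for some $z$, and fix such a $z$.

If $R=0$, split $\Zd$ into $\{z\}$ and its complement. The hypothesis and \eqref{eq:amgm} give $|\langle Af,g\rangle|\le3M+(1-\delta)^\lambda N\le 3M+\rho N$.

Let $R\ge1$. Then $B(z,2R)$ is covered by $5^d$ cubes $B(z',R-1)$, so $\omega(B(z,2R))\le\frac12$ by minimality. For some $R'\in\{R+iR/n\mid0\le i<n\}$ the shell $D:=\{k\mid R'<|k-z|\le R'+R/n\}$ has $\omega(D)\le1/n$. Put $B:=B(z,R')$ and $E:=\Zd\setminus(B\cup D)$, and expand
\begin{align*}
\langle Af,g\rangle={}&\big(\langle Af_B,g_E\rangle+\langle Af_E,g_B\rangle\big)+\big(\langle Af_B,g_B\rangle+\langle Af_E,g_E\rangle\big)\\
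&+\big(\langle Af_D,g\rangle+\langle Af_{B\cup E},g_D\rangle\big).
\end{align*}
Since $\eps R'\le R/n$, the first bracket has modulus at most $2M$. Both $\omega(B)$ and $\omega(E)$ are at most $1-\delta$, and their sum is at most $1$. So \eqref{eq:amgm} bounds the second bracket by $(1-\delta)^{\lambda-1}N$. The third is bounded by
\[
N(\|f_D\|_p+\|g_D\|_{q'})\le N\big((\lambda p/n)^{1/p}+(\lambda q'/n)^{1/q'}\big).
\]
Thus $|\langle Af,g\rangle|\le2M+\rho N$.
\end{proof}

\subsection{A dyadic estimate}
The next lemma replaces Lemma \ref{lem:sep} when $p=q$.

\begin{lemma}\label{lem:heavy}
Let $1<p<p_0\le2$, let $F:\Zd\to[0,\infty)$ be finitely supported, and put $F_Q:=\|\ind_QF\|_{p_0}$. For all $c_j\ge0$,
\[
\Big\|\sum_{j\ge0}c_j2^{-jd/p}\sum_{Q\in\D_j}F_Q\ind_Q\Big\|_p\lesssim\|c\|_{\ell^p}\|F\|_p .
\]
\end{lemma}

\begin{proof}
It suffices to bound the sum $S$ over $j\le n$, uniformly in $n$. For each $Q\in\D_j$ with $1\le j\le n$, select one child $Q'\in\D_{j-1}$ with maximal $F_{Q'}$ and call it \emph{heavy}. The other children, and all cubes of $\D_n$, are called \emph{tops}. Let $\mathcal T_i$ be the set of tops in $\D_i$. We claim that
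\begin{equation}\label{eq:tops}
\sum_{i=0}^n\sum_{P\in\mathcal T_i}F_P^p\le\frac{p_0}{p_0-p}\|F\|_p^p .
\end{equation}
Put $t:=p_0/p>1$. Let $b_1\ge b_2\ge\dots$ be the numbers $F_{Q'}^p$ for the children $Q'$ of a cube $Q$, and let $b':=\sum_{i\ge2}b_i$. If $b_1>0$, then
\[
F_Q^p=\Big(\sum_ib_i^t\Big)^{1/t}\le b_1\Big(1+\frac{b'}{b_1}\Big)^{1/t}\le b_1+\frac{b'}t .
\]
Hence $(1-\frac1t)b'\le\sum_{Q'}F_{Q'}^p-F_Q^p$, which also holds if $b_1=0$. Summed over all $Q$, the right-hand side telescopes to $\|F\|_p^p-\sum_{Q\in\D_n}F_Q^p$. This gives \eqref{eq:tops}.

Each $P\in\mathcal T_i$ starts a path $P=P_i\supset P_{i-1}\supset\dots\supset P_0$ of heavy children. Every cube of $\D_0\cup\dots\cup\D_n$ lies on exactly one path, and $F_{P_j}\le F_P$. Therefore
\begin{equation}\label{eq:paths}
S\le\sum_{i=0}^n\sum_{P\in\mathcal T_i}F_P\sum_{j=0}^ic_j2^{-jd/p}\ind_{P_j}.
\end{equation}
Let $\E_k$ denote averaging over the cubes of $\D_k$. Since $\E_{k+1}\ind_{P_k}=2^{-d}\ind_{P_{k+1}}$,
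\[
\ind_{P_j}=2^{(j-i)d}\ind_P+\sum_{k=j}^{i-1}2^{(j-k)d}(\ind_{P_k}-\E_{k+1}\ind_{P_k}).
\]
So the right-hand side of \eqref{eq:paths} equals
\begin{equation}\label{eq:VW}
\sum_{i=0}^n\tilde c_iV_i+\sum_{k=0}^{n-1}\tilde c_k(W_k-\E_{k+1}W_k),
\end{equation}
where $\tilde c_k:=\sum_{j\le k}2^{-(k-j)d/p'}c_j$ and
\[
V_i:=2^{-id/p}\sum_{P\in\mathcal T_i}F_P\ind_P,\qquad W_k:=2^{-kd/p}\sum_{i>k}\sum_{P\in\mathcal T_i}F_P\ind_{P_k}.
\]
As $p>1$, we have $\|\tilde c\|_{\ell^p}\lesssim\|c\|_{\ell^p}$. The cubes in each $V_i$ are disjoint, and so are those in each $W_k$. Hence \eqref{eq:tops} gives $\sum_i\|V_i\|_p^p\lesssim\|F\|_p^p$ and $\sup_k\|W_k\|_p\lesssim\|F\|_p$.

By H\"older's inequality the first sum in \eqref{eq:VW} has norm $\lesssim\|\tilde c\|_{\ell^{p'}}\|F\|_p\le\|\tilde c\|_{\ell^p}\|F\|_p$. The terms $d_k$ of the second sum, in reverse order, form a martingale difference sequence on each cube of $\D_n$. The inequality $\|\sum_kd_k\|_p^p\le2\sum_k\|d_k\|_p^p$ of \cite{BE}, valid for $1\le p\le2$, shows that this sum also has norm $\lesssim\|\tilde c\|_{\ell^p}\|F\|_p$.
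\end{proof}

\subsection{Adding up the scales}
Put $L:=5\sqrt d$. A matrix $A$ \emph{lives on} a set $J\subseteq\N_0$ if $A(k,l)\ne0$ implies that $L^{-1}2^j\le1+|k-l|\le L2^j$ for some $j\in J$. We identify $\{j\}$ with $j$.

\begin{proposition}\label{prop:matrix}
Let $1\le p_0\le2\le q_0\le\infty$ and $1\le p\le q\le\infty$, and let $\alpha$ and $\kappa$ be as in the introduction. Let $\J$ be a partition of $\N_0$ into intervals, all of them singletons if $\alpha>0$. Suppose that $A_J$ lives on $J$ and that
\[
\|A_J\|_{p_0\to q_0}\le2^{-\alpha\min J}c_J\qquad(J\in\J).
\]
Then the entrywise sum $A:=\sum_JA_J$ satisfies $\|A\|_{p\to q}\lesssim\|c\|_{\ell^\kappa}$.
\end{proposition}

\begin{proof}
Let $a,b$ be as in \eqref{eq:alpha}. For $G,G'\subseteq\Zd$, with the convention $\infty^0=1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\ind_{G'}A_J\ind_G\|_{p\to q}\le2^{-\alpha\min J}c_J|G|^a|G'|^b .
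\end{equation}

\emph{The case $p<q$.} We check the hypothesis of Lemma \ref{lem:sep}. Only boundedly many $J$ contribute to the diagonal, so $\|A(k,k)\|\lesssim\|c\|_{\ell^\infty}$. Let $B$ and $E$ be as in the statement of that lemma. For $k\in E$ and $l\in B$,
\[
\tfrac\eps2|k-z|\le|k-l|\le2|k-z|.
\]
Let $E_J$ be the set of $k\in E$ with $\frac1{2L}2^j\le1+|k-z|\le\frac{2L}\eps2^j$ for some $j\in J$. Then $\ind_EA_J\ind_B=\ind_{E_J}A_J\ind_B$ and $\ind_BA_J\ind_E=\ind_BA_J\ind_{E_J}$. The sets $E_J$ have bounded overlap, so
\begin{align*}
\|\ind_EA\ind_B\|_{p\to q}&\lesssim\big\|(\|\ind_{E_J}A_J\ind_B\|_{p\to q})_J\big\|_{\ell^q},\\
\|\ind_BA\ind_E\|_{p\to q}&\lesssim\big\|(\|\ind_BA_J\ind_{E_J}\|_{p\to q})_J\big\|_{\ell^{p'}}.
\end{align*}
If $\alpha=0$, then $\kappa=\min\{p',q\}$, and both right-hand sides are at most $\|c\|_{\ell^\kappa}$ by \eqref{eq:holder}.

If $\alpha>0$, note that $|E_j|\lesssim2^{jd}$, and that $E_j$ is empty unless $2^j\gtrsim1+R$. Now \eqref{eq:holder} gives
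\[
\|\ind_{E_j}A_j\ind_B\|_{p\to q}\lesssim c_j\Big(\frac{1+R}{2^j}\Big)^{da},\qquad\|\ind_BA_j\ind_{E_j}\|_{p\to q}\lesssim c_j\Big(\frac{1+R}{2^j}\Big)^{db}.
\]
If $a>0$, the first sequence has $\ell^q$-norm $\lesssim\|c\|_{\ell^\infty}$. If $a=0$, then $\kappa\le q$ and its $\ell^q$-norm is $\lesssim\|c\|_{\ell^\kappa}$. The second sequence is treated in the same way, since $b=0$ implies $\kappa\le p'$. So Lemma \ref{lem:sep} applies with $M\lesssim\|c\|_{\ell^\kappa}$.

\emph{The case $p=q$.} If $\alpha=0$, then $p_0=p=q=q_0=2$ and $\kappa=1$, and the triangle inequality suffices. Let $\alpha>0$. For $Q\in\D_j$ let $Q^*$ be the set of points within distance $L2^j$ of $Q$. Then
\begin{equation}\label{eq:local}
|\langle A_jf,g\rangle|\le2^{-j\alpha}c_j\sum_{Q\in\D_j}\|\ind_Qf\|_{p_0}\|\ind_{Q^*}g\|_{q_0'} .
\end{equation}
By H\"older's inequality and the bounded overlap of the $Q^*$, this is $\lesssim c_j\|f\|_p\|g\|_{p'}$. That settles all cases with $\kappa=1$, namely $p\in[p_0,q_0]\cup\{1,\infty\}$.

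Let $1<p<p_0$, so that $\alpha=d(\frac1p-\frac1{q_0})$ and $\kappa=p$. Put $G:=(\mathcal M\|g(\cdot)\|^{q_0'})^{1/q_0'}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\Zd$. Since $q_0'\le2<p'$, we have $\|G\|_{p'}\lesssim\|g\|_{p'}$. For $Q\in\D_j$,
\[
2^{-j\alpha}\|\ind_{Q^*}g\|_{q_0'}\lesssim2^{jd/p'}\min_QG\le2^{-jd/p}\sum_{k\in Q}G(k).
\]
Insert this into \eqref{eq:local}, sum over $j$, and apply H\"older's inequality and Lemma \ref{lem:heavy} with $F=\|f(\cdot)\|$. The result is $|\langle Af,g\rangle|\lesssim\|c\|_{\ell^p}\|f\|_p\|g\|_{p'}$.

Finally, for $q_0<p<\infty$, apply the previous case to $A^*$, with $(q_0',p_0',p')$ in place of $(p_0,q_0,p)$.
\end{proof}

\section{Multiplier theorems under type and cotype}\label{sec:mult}

\subsection{Symbols with compact support}

\begin{proposition}\label{prop:compact}
Let $X,Y,p,q$ be as in Theorem \ref{thm:main}. Let $m$ be a symbol supported in $\{|\xi|\le\frac12\}$, with $[m]_{\alpha,\kappa}<\infty$. Then $T_m$ extends to an operator from $L^p(\Rd;X)$ to $L^q(\Rd;Y)$ of norm $\lesssim[m]_{\alpha,\kappa}$.
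\end{proposition}

\begin{proof}
Let $\J$ be any partition as in Proposition \ref{prop:matrix} such that the numbers $c_J:=2^{\alpha\min J}\gamma(\ph_J*m)$ lie in $\ell^\kappa$. It suffices to obtain the bound $\|c\|_{\ell^\kappa}$.

The kernel $K:=\F^{-1}m$ is a smooth $\La(X,Y)$-valued function of polynomial growth. Let $\chi$ be the indicator function of $[-\frac12,\frac12]^d$, and put
\[
H:=\chi*\chi*K,\qquad H_J:=\chi*\chi*(\wh{\ph_J}K).
\]
Then $H=\sum_JH_J$, and the sum is locally finite. Since the $\ph_j$ are even, $\wh{H_J}=\wh\chi^{\,2}\,(\ph_J*m)$.

Fix $y,z\in[0,1)^d$ and define the matrices
\[
A^{y,z}(k,l):=H(k+y-l-z),\qquad A_J(k,l):=H_J(k+y-l-z).
\]
If $A_J(k,l)\ne0$, then for some $j\in J$ the point $k-l$ is within distance $2$ of $I_j$ in the maximum norm. Hence $A_J$ lives on $J$. With $h_y(\xi):=\ue^{2\pi\ui y\cdot\xi}\wh\chi(\xi)$ we have
\[
A_J(k,l)x=\int_{\Rd}h_{k+y}(\xi)h_{-l-z}(\xi)(\ph_J*m)(\xi)x\,\ud\xi\qquad(x\in X).
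\]
By Plancherel's theorem $(h_{k+y})_k$ and $(h_{-l-z})_l$ are orthonormal systems. So Lemma \ref{lem:KW} gives
\begin{equation}\label{eq:gauss}
\|\ind_SA_Jf\|_\gamma\le\gamma(\ph_J*m)\|f\|_\gamma
\end{equation}
for finite $S\subseteq\Zd$ and finitely supported $f:\Zd\to X$. By the type of $X$ and the cotype of $Y$,
\begin{equation}\label{eq:key}
\|A_J\|_{p_0\to q_0}\lesssim\gamma(\ph_J*m).
\end{equation}
Proposition \ref{prop:matrix} now yields $\|A^{y,z}\|_{p\to q}\lesssim\|c\|_{\ell^\kappa}$, uniformly in $y$ and $z$.

For $f\in C_c(\Rd;X)$ put $f_z(l):=f(l+z)$. Then
\[
(H*f)(k+y)=\int_{[0,1)^d}(A^{y,z}f_z)(k)\,\ud z,\qquad\int_{[0,1)^d}\|f_z\|_{\ell^p}\,\ud z\le\|f\|_p .
\]
Taking the $\ell^q$-norm in $k$ and then the $L^q$-norm in $y$, we obtain
\begin{equation}\label{eq:Hf}
\|H*f\|_q\lesssim\|c\|_{\ell^\kappa}\|f\|_p .
\end{equation}

If $p<\infty$, let $U$ be the bounded extension of $f\mapsto H*f$ to $L^p(\Rd;X)$. If $p=q=\infty$, then $\alpha>0$ and $\kappa=1$. The proof of \eqref{eq:Hf}, applied to a single scale, gives $\|H_j*f\|_\infty\lesssim c_j\|f\|_\infty$. As $H_j$ has compact support, this holds for all bounded continuous $f$, and for such $f$ we put $Uf:=\sum_jH_j*f$. In both cases $Uf=H*f$ for $f\in\Sw(\Rd)\otimes X$, by dominated convergence.

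Finally, choose $\zeta\in\Sw(\Rd)$ with $\wh\zeta\,\wh\chi^{\,2}=1$ near $\{|\xi|\le\frac12\}$. This is possible because $\wh\chi$ has no zeros in $(-1,1)^d$. Then $K=H*\zeta$, and $f\mapsto U(\zeta*f)$ is the required extension.
\end{proof}

\subsection{Multipliers on Besov spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $m_k$ is supported in $\{|\xi|\le\frac12\}$. By Proposition \ref{prop:compact} and a dilation, the operator with symbol $\wh{\ph_k}m$ has an extension $T^{(k)}:L^p(\Rd;X)\to L^q(\Rd;Y)$ of norm $\lesssim2^{kd/r}[m_k]_{\alpha,\kappa}$. Put $\tilde\ph_k:=\ph_{k-1}+\ph_k+\ph_{k+1}$, and for $f\in B^s_{p,v}(\Rd;X)$ let $g_k:=\tilde\ph_k*T^{(k)}(\tilde\ph_k*f)$. Then
\[
2^{k(s+\sigma-d/r)}\|g_k\|_q\lesssim2^{k\sigma}[m_k]_{\alpha,\kappa}\cdot2^{ks}\|\tilde\ph_k*f\|_p .
\]
By \eqref{eq:synth} and H\"older's inequality, the map $f\mapsto\sum_kg_k$ satisfies \eqref{eq:main}. For $f\in\Sw(\Rd)\otimes X$ one has $g_k=\ph_k*T_mf$, so this map extends $T_m$.
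\end{proof}

\subsection{Scalar symbols}
We use a theorem of Tomczak-Jaegermann \cite{TJ}: the $2$-summing norm of an operator of rank at most $n$ is at most twice the constant obtained by testing the defining inequality on $n$ vectors. The first step below is the argument by which Euclidean distances are estimated in terms of type and cotype (see \cite{KRT}).

\begin{lemma}\label{lem:scalar}
Let $X,p_1,q_1$ be as in Theorem \ref{thm:scalar}. Every scalar matrix $A$ which is a contraction on $\ell^2(\Zd)$ satisfies $\|A\|_{p_1\to q_1}\lesssim1$ on $X$-valued sequences.
\end{lemma}

\begin{proof}
Let $e_n(X)$ be the supremum of the norms on $\ell^2_n(X)$ of the scalar $n\times n$ contractions. Such matrices do not increase $\|\cdot\|_\gamma$, so type, cotype and H\"older's inequality give $e_n(X)\lesssim n^{1/p_0-1/q_0}$. The Cauchy--Schwarz inequality in each row gives $e_n(X)\le\sqrt n$. By duality, $e_n(X^*)=e_n(X)\lesssim n^\theta$.

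Let $f$ be supported in a set $G$ of $n$ points. A finite family in $\ell^2(G)$ has weak $\ell^2$-norm at most $1$ exactly when it forms the rows of a contraction. Applying the quoted theorem to the operator $h\mapsto\sum_{l\in G}h(l)f(l)$ on $\ell^2(G)$, we get $\|Af\|_2\le2e_n(X)\|f\|_2$. The same holds for the transpose of $A$ and for $X^*$. Therefore
\begin{equation}\label{eq:few}
|\langle Af,g\rangle|\lesssim\min\{|\mathrm{supp}\,f|,|\mathrm{supp}\,g|\}^\theta\|f\|_2\|g\|_2 .
\end{equation}

Put $\theta_1:=\frac1{p_1}-\frac12$ and $\theta_2:=\frac12-\frac1{q_1}$. Order the entries of a finitely supported $f$ by decreasing norm, and let $f^*_n$ be the $n$-th norm. Let $f_i$ consist of the entries with ranks in $[2^i,2^{i+1})$. With $\lambda_i:=2^{i/p_1}f^*_{2^i}$ we have
\[
\|f_i\|_2\le2^{-i\theta_1}\lambda_i,\qquad\|\lambda\|_{\ell^2}\le\|\lambda\|_{\ell^{p_1}}\lesssim\|f\|_{p_1}.
\]
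In the same way $g=\sum_jg_j$, with $\|g_j\|_2\le2^{-j\theta_2}\mu_j$ and $\|\mu\|_{\ell^2}\lesssim\|g\|_{q_1'}$. If $\theta_1,\theta_2>0$, then \eqref{eq:few} and $\theta\le\theta_1+\theta_2$ give
\[
|\langle Af,g\rangle|\lesssim\sum_{i,j\ge0}2^{-\min\{\theta_1,\theta_2\}|i-j|}\lambda_i\mu_j\lesssim\|f\|_{p_1}\|g\|_{q_1'} .
\]
If $\theta_2=0$, then $\theta_1>\theta$. We decompose only $f$ and obtain $|\langle Af,g\rangle|\lesssim\sum_i2^{i(\theta-\theta_1)}\lambda_i\|g\|_2\lesssim\|f\|_{p_1}\|g\|_2$. The case $\theta_1=0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
The proof of Theorem \ref{thm:main} used type and cotype only to obtain \eqref{eq:key}. For a scalar symbol, \eqref{eq:gauss} with $X=Y=\C$ shows that $A_J$ has norm at most $\|\ph_J*m\|_\infty=\gamma(\ph_J*m)$ on $\ell^2(\Zd)$. By Lemma \ref{lem:scalar}, \eqref{eq:key} holds with $(p_1,q_1)$ in place of $(p_0,q_0)$.
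\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{From discrete kernels to symbols}
For a finitely supported $K:\Zd\to\La(X,Y)$ put $\wh K(\xi):=\sum_nK(n)\ue^{-2\pi\ui n\cdot\xi}$. We regard $K$ as the matrix $(K(k-l))_{k,l}$.

Fix $\eta\in C_c^\infty(\{|\xi|<1\})$ with $\eta=1$ on $\{|\xi|\le\frac12\}$. Also fix $M\ge1$ and $\psi\in\Sw(\Rd)$ with spectrum in $\{|\xi|\le\frac12\}$, such that $\psi(0)=1$ and $\psi(Mn)=0$ for $n\in\Zd\setminus\{0\}$. One can take a dilate of $\F^{-1}\phi$, where the integer translates of $\phi\in C_c^\infty(\Rd)$ sum to $1$.

\begin{lemma}\label{lem:transfer}
Let $m(\xi):=\eta(\xi)\wh K(M\xi)$, and define $m_k$ as in Theorem \ref{thm:main}. Then $m_k=0$ for $k\ge1$, and the left-hand side of \eqref{eq:main} is $\gtrsim\|K\|_{p\to q}$. If $K=\sum_iK_i$ is a finite sum and $K_i$ lives on $\{i\}$, then for $\beta\in\R$ and $t\in[1,\infty]$,
\[
\|m_0\|_{\Gamma^\beta_t}\lesssim\big\|(2^{i\beta}\gamma(\wh{K_i}))_i\big\|_{\ell^t}.
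\]
\end{lemma}

\begin{proof}
The first claim holds because $\wh{\ph_0}=1$ on the support of $\eta$. For finitely supported $x:\Zd\to X$ let $f:=\sum_l\psi(\cdot-Ml)x(l)$. Then $\|f\|_p\lesssim\|x\|_p$ and $T_mf=\sum_k\psi(\cdot-Mk)(K*x)(k)$. Both functions have spectrum in $\{|\xi|\le\frac12\}$, so their Besov norms equal their Lebesgue norms. Moreover,
\[
(K*x)(k)=T_mf(Mk)=(\F^{-1}\eta*T_mf)(Mk).
\]
Schur's test gives $\|K*x\|_q\lesssim\|T_mf\|_q$, which proves the second claim.

Put $\eta_0:=\eta(4\cdot)$ and $P_i:=\wh{K_i}(4M\cdot)$, so that $m_0=\sum_i\eta_0P_i$. Write $\eta_0=\sum_l\ph_l*\eta_0$, where $\|\ph_l*\eta_0\|_\infty\le C_N2^{-Nl}$ for every $N$. On the spectrum of $P_i$ one has $1+|x|\eqsim2^i$. Hence there is a constant $C$ such that $\ph_j*((\ph_l*\eta_0)P_i)=0$ for $l<|i-j|-C$. By \eqref{eq:convex},
\[
\gamma(\ph_j*(\eta_0P_i))\le C_N'2^{-N|i-j|}\gamma(\wh{K_i}).
\]
Take $N>|\beta|$ and apply Young's inequality.
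\end{proof}

\subsection{Operator-valued symbols}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Under the stated condition $[m_k]_{\alpha,\kappa}\le\|m_k\|_{\Gamma^\alpha_\kappa}\lesssim\|m_k\|_{\Gamma^\beta_t}$, so sufficiency follows from Theorem \ref{thm:main}. We prove necessity in three steps.

\emph{Step 1: extremal matrices.} We construct scalar matrices $A_j$ living on $\{j\}$, with $\|A_j\|_{p_0\to q_0}\le1$, such that
\begin{equation}\label{eq:lower}
\Big\|\sum_{j\in J}2^{-j\alpha}A_j\Big\|_{p\to q}\ge|J|^{1/\kappa}
\end{equation}
for all finite nonempty $J\subseteq\N_0$. For finite sets $G,G'$ let $R_{G',G}$ be the matrix with entries $|G'|^{-1/q_0}|G|^{-1/p_0'}\ind_{G'}(k)\ind_G(l)$. It has norm $1$ from $\ell^{p_0}$ to $\ell^{q_0}$. Let $z_j:=(2^{j+1},0,\dots,0)$ and $Q_j:=z_j+\{0,\dots,2^j-1\}^d$. The cubes $Q_j$ are pairwise disjoint. By the definition of $\kappa$, one of the following cases occurs.

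(i) $p\le p_0$ and $\kappa=q$. Take $A_j:=R_{G_j,\{0\}}$, where $G_j:=Q_j$ if $q<q_0$ and $G_j:=\{z_j\}$ otherwise. The columns $A_j(\cdot,0)$ have disjoint supports and $\ell^q$-norms $2^{j\alpha}$. This gives \eqref{eq:lower}.

(ii) $q\ge q_0$ and $\kappa=p'$. Take $A_j:=R_{\{0\},G_j}$, where $G_j:=Q_j$ if $p>p_0$ and $G_j:=\{z_j\}$ otherwise. The rows $A_j(0,\cdot)$ have disjoint supports and $\ell^{p'}$-norms $2^{j\alpha}$. This again gives \eqref{eq:lower}.

(iii) $p_0\le p=q\le q_0$, or $p_0<p<q<q_0$. Take $A_j:=\sum_{Q\in\D_j}R_{z_j+Q,Q}$. The blocks occupy disjoint rows and disjoint columns, and $p_0\le q_0$, so $\|A_j\|_{p_0\to q_0}=1$. Also
\[
A_j\ind_Q=2^{jd(1/p_0-1/q_0)}\ind_{z_j+Q}\qquad(Q\in\D_j).
\]
Hence $\|A_j\|_{p\to q}\ge2^{j\alpha}$. As all entries are nonnegative, this proves \eqref{eq:lower} for $p<q$, where $\kappa=\infty$. For $p=q$, the matrix in \eqref{eq:lower} has finite band width and all its row sums equal $|J|$. Testing on indicators of large cubes gives \eqref{eq:lower} with $\kappa=1$.

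\emph{Step 2: matrices as multipliers.} By the Maurey--Pisier theorem \cite{MP}, an infinite-dimensional space contains the spaces $\ell^\rho_n$ uniformly, where $\rho$ is the infimum of its cotypes. Since $X$ has nontrivial type, it has type $\rho$ if and only if $X^*$ has cotype $\rho'$ \cite{Pi1}. Thus $X^*$ contains the $\ell^{p_0'}_n$ uniformly, and $Y$ contains the $\ell_n^{q_0}$ uniformly. By duality the $\ell_n^{p_0}$ are uniformly isomorphic to quotients of $X$. So for each finite $S\subseteq\Zd$ there are operators $\pi:X\to\ell^{p_0}(S)$ and $\iota:\ell^{q_0}(S)\to Y$, and vectors $x_l\in X$, such that
\[
\pi x_l=e_l,\qquad\|\iota e_l\|\ge1,\qquad\|\pi\|+\|\iota\|+\|x_l\|\lesssim1\qquad(l\in S),
\]
uniformly in $S$. Here $(e_l)$ is the unit vector basis.

We now use the usual transference from matrices to convolutions. For a scalar $S\times S$ matrix $A$, let $A^{(n)}$ be its part on the diagonal $k-l=n$, and put $K_A(n):=\iota A^{(n)}\pi$. Then
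\[
\wh{K_A}(\xi)=\iota D_\xi AD_\xi^{-1}\pi,\qquad D_\xi:=\mathrm{diag}(\ue^{-2\pi\ui k\cdot\xi})_{k\in S}.
\]
Since $\ell^{p_0}$ has cotype $2$ and $\ell^{q_0}$ has type $2$,
\begin{equation}\label{eq:up}
\gamma(\wh{K_A})\lesssim\|A\|_{p_0\to q_0}.
\end{equation}
For $F:S\to\C$ and $x(l):=F(l)x_l$ one computes $(K_A*x)(k)=(AF)(k)\,\iota e_k$ for $k\in S$. Hence
\begin{equation}\label{eq:down}
\|K_A\|_{p\to q}\gtrsim\|A\|_{p\to q}.
\end{equation}
If $A$ lives on $\{j\}$, then so does $K_A$.

\emph{Step 3: conclusion.} Assume \eqref{eq:main} with $\|m_k\|_{\Gamma^\beta_t}$ on the right. Let $J:=\{N+1,\dots,2N\}$ and $A:=\sum_{j\in J}2^{-j\alpha}\ind_SA_j\ind_S$. Apply Lemma \ref{lem:transfer} to $K_A$, use \eqref{eq:up} and \eqref{eq:down}, and let $S$ increase to $\Zd$. By \eqref{eq:lower},
\[
N^{1/\kappa}\lesssim\big\|(2^{j(\beta-\alpha)})_{N<j\le2N}\big\|_{\ell^t}\qquad(N\ge1).
\]
This excludes $\beta<\alpha$, and for $\beta=\alpha$ it forces $t\le\kappa$.
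\end{proof}

\begin{remark}\label{rem:infty}
Let $q_0=\infty$, with $X$ as in Theorem \ref{thm:sharp} and $Y$ without finite cotype. If $q=\infty$, then $\kappa=p'$. The matrices in (ii) have a one-dimensional range, so \eqref{eq:up} holds for them and Theorem \ref{thm:sharp} remains true.

If $q<\infty$, one gains a logarithm. The $n$-th largest norm in a finite family $y$ is $\lesssim(\log(n+1))^{-1/2}\|y\|_\gamma$, because $\E\max_{k\le n}|\gamma_k|\eqsim(\log(n+1))^{1/2}$. Fix a finite $\rho>\max\{q,2\}$. Applying \eqref{eq:gauss} to each $\ind_Qf$, $Q\in\D_j$, we find for the matrices in \eqref{eq:key} that
\[
\|A_j\|_{p_0\to\rho}\lesssim2^{jd/\rho}(1+j)^{-1/2}\gamma(\ph_j*m).
\]
By Proposition \ref{prop:matrix} with $\rho$ in place of $q_0$, Theorem \ref{thm:main} then holds with the weight $2^{j\alpha}(1+j)^{-1/2}$ in \eqref{eq:Gamma}. In this weighted scale $\alpha$ and $\kappa$ are again optimal. Indeed, the matrices of Step 1 satisfy $\|A_j\|_{p_0\to j+2}\le2^d$, and $\ell^{j+2}$ has type $2$ constant $\lesssim(1+j)^{1/2}$. So \eqref{eq:up} holds for them with the extra factor $(1+j)^{1/2}$, which the weight cancels.
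\end{remark}

\subsection{Scalar symbols}
Let $v_1$ be the space of sequences of bounded variation. Pisier and Xu \cite{PX} (see also \cite[Chapter 12]{Pi2}) proved that for $2<q_0<\infty$ the real interpolation space $W:=(v_1,\ell^\infty)_{1/q_0',q_0}$ has type $2$ and cotype $q_0$.

\begin{proposition}\label{prop:PX}
Let $X=Y=W$ and $1\le p\le q\le\infty$. Then \eqref{eq:RV} holds for all scalar symbols if and only if
\[
p\le2\le q,\qquad\tfrac1p-\tfrac1q\ge\tfrac12-\tfrac1{q_0},\qquad(p,q)\ne(q_0',2).
\]
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main} for $(p,q)=(2,q_0)$, and from Theorem \ref{thm:scalar} otherwise.

Conversely, assume \eqref{eq:RV}. By Lemma \ref{lem:transfer}, $\|K*x\|_q\lesssim\|\wh K\|_\infty\|x\|_p$ for all finitely supported $K:\Z\to\C$ and $x:\Z\to W$, where $\Z$ is viewed as an axis of $\Zd$. Let $K(n):=N^{-1/2}\ue^{\pi\ui n^2/N}$ for $|n|<N$, and $K(n):=0$ otherwise. Van der Corput's second derivative test gives $\|\wh K\|_\infty\lesssim1$. Testing on a column and on a row yields $\|K\|_{\ell^q}+\|K\|_{\ell^{p'}}\lesssim1$ for all $N$, so $p\le2\le q$.

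For $1\le l\le N$, let $y_l$ be the sequence whose $\nu$-th coordinate is $\ue^{2\pi\ui l\nu/N}$ for $1\le\nu\le N$ and $0$ otherwise. Its variation is $\lesssim l$, so $\|y_l\|_W\lesssim l^{1/q_0}$. Given $\lambda_l\ge0$, put $x(l):=\lambda_l\ue^{-\pi\ui l^2/N}y_l$. For $1\le k\le N$, the $k$-th coordinate of $(K*x)(k)$ has modulus $N^{-1/2}\sum_l\lambda_l$. Since $W\hookrightarrow\ell^\infty$, it follows that
\[
N^{1/q-1/2}\sum_{l=1}^N\lambda_l\lesssim\big\|(l^{1/q_0}\lambda_l)_{l\le N}\big\|_{\ell^p}.
\]
The choice $\lambda_l=1$ gives $\frac1p-\frac1q\ge\frac12-\frac1{q_0}$. For $(p,q)=(q_0',2)$, the choice $\lambda_l=1/l$ gives $\log N\lesssim(\log N)^{1/q_0'}$, which is false.
\end{proof}

\end{document}
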